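\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\boxdot$}}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\mult}{mult}

\title{Distinguishing adjacent vertices with $\Delta+2$ edge colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph with sufficiently large maximum degree $\Delta$ and no isolated edge has a proper edge-colouring with $\Delta+2$ colours in which adjacent vertices see different sets of colours. This is best possible, and confirms a 2002 conjecture of Zhang, Liu and Wang for large $\Delta$. If the graph is regular, then the colours $1,\dots,\Delta+2$ can be used so that adjacent vertices even have different weighted degrees. This confirms a conjecture of Flandrin, Marczyk, Przyby{\l}o, Sacl\'e and Wo\'zniak for regular graphs of large degree.
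\end{abstract}

\section{Introduction}\label{sec:intro}

When integer weights are placed on the edges of a graph, each vertex acquires a \emph{weighted degree}, the sum of the weights of its edges. How small a set of weights suffices to make the weighted degrees irregular? In the global forms of this question, all the vertices are compared with each other. Examples are the problem of irregularity strength (see~\cite{PW}) and the conjectures of Alon and Wei~\cite{AW} for the weights $0$ and $1$. The asymptotic Alon--Wei conjecture for regular graphs was recently proved by Montgomery, Pokrovskiy and Sudakov~\cite{MPS} (see also~\cite{CTW}). In the local forms, only adjacent vertices have to be told apart. The best known of these is the 1--2--3-Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT}, now a theorem of Keusch~\cite{Keusch}.

This paper concerns the local problem when the weighting must also be a proper edge-colouring. By Vizing's theorem, a graph $G$ with maximum degree $\Delta$ has a proper edge-colouring with $\Delta+1$ colours. Two well-known conjectures say that one more colour is enough to distinguish adjacent vertices. For the first, let $\chi'_a(G)$ be the least number of colours in a proper edge-colouring of $G$ in which any two adjacent vertices see different \emph{sets} of colours. This is finite exactly when $G$ has no isolated edge. In 2002, Zhang, Liu and Wang~\cite{ZLW} posed the adjacent vertex distinguishing conjecture.

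\begin{conjecture}\label{conj:sets}
Every connected graph $G\notin\{K_2,C_5\}$ with maximum degree $\Delta$ has $\chi'_a(G)\le\Delta+2$.
\end{conjecture}

\noindent
This would be tight for every $\Delta\ge2$. Indeed, if $K_{\Delta,\Delta}$ is properly coloured with $\Delta+1$ colours, then each vertex misses exactly one colour, and a colour missed on one side is also missed on the other. Balister, Gy\H{o}ri, Lehel and Schelp~\cite{BGLS} proved Conjecture~\ref{conj:sets} for bipartite graphs and for $\Delta=3$. For general graphs with large $\Delta$, Hatami~\cite{Hatami} showed that $\chi'_a(G)\le\Delta+300$, and Joret and Lochet~\cite{JL} improved this to $\Delta+19$.

For the second conjecture, let $\chi'_\Sigma(G)$ be the least $q$ such that $G$ has a proper edge-colouring with the colours $1,\dots,q$ in which any two adjacent vertices have different weighted degrees. Clearly $\chi'_\Sigma(G)\ge\chi'_a(G)$. Flandrin, Marczyk, Przyby{\l}o, Sacl\'e and Wo\'zniak~\cite{FMPSW} proposed the following strengthening of Conjecture~\ref{conj:sets}.

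\begin{conjecture}\label{conj:sums}
Every connected graph $G\notin\{K_2,C_5\}$ with maximum degree $\Delta$ has $\chi'_\Sigma(G)\le\Delta+2$.
\end{conjecture}

\noindent
Przyby{\l}o proved that $\chi'_\Sigma(G)\le(1+o(1))\Delta$~\cite{P15}, and later that $\chi'_\Sigma(G)\le\Delta+O(\sqrt\Delta)$~\cite{P19}. To our knowledge, no bound of the form $\Delta+O(1)$ has been shown even for regular graphs.

We prove Conjecture~\ref{conj:sets} for all graphs with large maximum degree, and Conjecture~\ref{conj:sums} for all regular graphs with large degree.

\begin{theorem}\label{thm:main}
There is some $\Delta_0$ such that every graph $G$ with maximum degree $\Delta\ge\Delta_0$ and no isolated edge has a proper edge-colouring with the colours $1,\dots,\Delta+2$ in which
\begin{enumerate}[label=\emph{\roman*)},itemsep=0pt]
\item any two adjacent vertices see different sets of colours, and
\item any two adjacent vertices of degree $\Delta$ have different weighted degrees.
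\end{enumerate}
In particular, $\chi'_a(G)\le\Delta+2$ and, if $G$ is regular, $\chi'_\Sigma(G)\le\Delta+2$.
\end{theorem}

\noindent
There is no restriction on the number of vertices of $G$. The constant $\Delta_0$ is very large, and our methods say nothing about small $\Delta$. Nor do they settle Conjecture~\ref{conj:sums} for irregular graphs, as the device we use for adjacent vertices of small degree separates their colour sets but not their sums.

In outline we follow the strategy of Montgomery, Pokrovskiy and Sudakov~\cite{MPS}: a random construction does most of the work, and the remaining corrections use edges into a small random set of vertices, which takes the side effects. Here, however, no simple random construction is available, since we have to start from a colouring given by Vizing's theorem. Our main new tool (Lemma~\ref{lem:mix}) uses random Kempe changes to make the missing colours of any proper edge-colouring look random in all neighbourhoods at once, without spending a colour. The one spare colour is then placed on a carefully chosen matching. We sketch the argument in Section~\ref{sec:sketch} and give it in full in Section~\ref{sec:proof}.

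\section{Preliminaries}

We first outline the proof, then fix our notation and state the results we will quote.

\subsection{Proof sketch for Theorem~\ref{thm:main}}\label{sec:sketch}

Let $k=\Delta+1$, and suppose first that $G$ is $\Delta$-regular. In a proper colouring $c:E(G)\to[k]$, each vertex $v$ misses one colour, $\omega(v)$. We will recolour a matching $M$ with the colour $k+1$. Afterwards, $v$ misses $\omega(v)$ and $c(e)$ if it lies on an edge $e\in M$, and otherwise it misses $\omega(v)$ and $k+1$. Call the sum of these two colours the \emph{signature} of $v$. We need adjacent vertices to have different signatures.

\smallskip
\noindent\textbf{Step 1: mixing the missing colours.}
Pair up the colours and, for each pair, exchange the two colours on each maximal bichromatic path independently with probability $1/2$. A path may be very long, but the exchange alters the missing colours only at its two ends. The local lemma therefore applies to events which depend only on missing colours. To any one vertex, the operation looks like a step of a card shuffle, and polylogarithmically many steps make its missing colour almost uniform. Kempe changes have long been used to balance missing colours over a whole graph (see, e.g.,~\cite{BKLS}); the point here is to do so locally.

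\smallskip
\noindent\textbf{Step 2: a fractional matching.}
Step 1 gives no control over the colour of any given edge. We therefore freeze a small set $P$ of colours and mix the others again, so that the missing colours look independent of the edges with colours in $P$. We put weights on these edges, with total weight close to 1 at each vertex. By taking half of $P$ from each end of $[k]$, we ensure that, for each vertex $u$ and each $\sigma$, the edges which would give the signature $\sigma$ to a neighbour of $u$ have total weight at most $0.9$.

\smallskip
\noindent\textbf{Step 3: finding the matching.}
We set aside a sparse random set $Z$ of vertices, almost all of which can safely be left uncovered. A nibble~\cite{Rodl} with equalising coin flips (see~\cite{MR}) then covers nearly all of the other vertices without creating a conflict. The vertices left over are much sparser than $Z$, and we match them into $Z$ using the local lemma. Finishing a nibble from a reserve in this way is a known technique (see, e.g.,~\cite{DP}).

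\smallskip
When $G$ is not regular, vertices with degree slightly below $\Delta$ are treated in the same way, with their set of missing colours as their signature. For vertices of lower degree, we leave a maximal matching between them uncoloured, and colour it greedily at the end.

\subsection{Notation}

Graphs are finite and simple. Multigraphs may have parallel edges but no loops, and $\mult(u,v)$ is the number of edges between $u$ and $v$. We write $[n]=\{1,\dots,n\}$. A \emph{$q$-colouring} is a proper edge-colouring with colours from $[q]$. If $w$ is a real function on a set containing $S$, then $w(S)=\sum_{x\in S}w(x)$.

Throughout, $\Delta$ is sufficiently large, asymptotic notation refers to $\Delta\to\infty$, and implicit constants are absolute. We set
\[
k=\Delta+1,\qquad \ell=\log\Delta,\qquad L=\lceil\ell^{12}\rceil,\qquad \Lambda=L^5,\qquad \delta=\Lambda^{-44}=L^{-220}.
\]
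Given a $k$-colouring $c$, the \emph{missing set} $X(v)=X_c(v)$ of a vertex $v$ is the set of colours in $[k]$ which appear on no edge at $v$. If it has only one element, then we call this element $\omega(v)$.

\subsection{Tools}

We use the following form of the Lov\'asz local lemma (see~\cite{MR}).

\begin{lemma}\label{lem:lll}
Consider finitely many events, each determined by some of a set of independent random variables. Suppose that, for each event, its probability and those of the other events sharing a variable with it sum to at most $1/4$. Then, with positive probability, none of the events occurs.
\end{lemma}

The next two results are a Bernstein-type bounded differences inequality (see~\cite[Corollary~1.4]{Warnke}) and Finner's generalisation of H\"older's inequality~\cite{Finner}.

\begin{lemma}\label{lem:conc}
Let $Y$ be a function of independent $\{0,1\}$-valued random variables $\xi_i$ with $\P(\xi_i=1)=p_i$. Suppose that changing $\xi_i$ changes $Y$ by at most $\theta_i\le\theta$. Then, for each $t>0$,
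\[
\P(|Y-\E Y|\ge t)\le2\exp\bigg(-\frac{t^2}{2\theta\,(t+\sum_ip_i\theta_i)}\bigg).
\]
\end{lemma}

\begin{lemma}\label{lem:finner}
Let $Y_1,\dots,Y_n$ be non-negative functions of independent random variables, such that at most $s$ of the functions depend on any one variable. Then $\E\prod_iY_i^{1/s}\le\prod_i(\E Y_i)^{1/s}$.
\end{lemma}

A \emph{shuffle} of a finite set is a random permutation obtained from a fixed collection of disjoint pairs by transposing each pair independently with probability $1/2$. Morris~\cite{Morris} proved that the Thorp shuffle of an even number $n$ of cards has mixing time $O(\log^4n)$. A step of the Thorp shuffle is a shuffle in our sense followed by a fixed permutation. The fixed permutations can be moved to the end by conjugation, where they do not affect the distance from uniformity. We thus have the following.

\begin{theorem}\label{thm:morris}
For each large even $n$, some composition of $O(\log^4n)$ independent shuffles of $[n]$ is within total variation distance $1/4$ of a uniformly random permutation.
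\end{theorem}

Finally, we need a version of Vizing's theorem. It follows from the fan equation (see~\cite[Theorem~2.1]{SSTF}) by adding the vertices in order, and colouring the edges at each new vertex one at a time using fans centred at that vertex.

\begin{lemma}\label{lem:vizing}
Let $F$ be a multigraph with maximum degree at most $k$. Suppose that its vertices can be ordered so that $d_F(v)+\mult(u,v)\le k$ whenever $u$ is a neighbour of $v$ which comes after $v$. Then $F$ has a $k$-colouring.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove the mixing lemma in Section~\ref{sec:mix}, and prepare the vertices of low degree in Section~\ref{sec:aux}. Steps 2 and 3 of the sketch are carried out in Sections~\ref{sec:frac} and~\ref{sec:match}, and the theorem is deduced in Section~\ref{sec:end}.

\subsection{Mixing the missing colours}\label{sec:mix}

Let $c$ be a $k$-colouring of a multigraph, and let $\mathcal B$ be a partition of $[k]$ into \emph{blocks}, each of size $1$ or at least $\ell$. Two vertices $u,v$ are \emph{separated} if no block meets both $X_c(u)$ and $X_c(v)$. A \emph{term} is a function with values in $[0,1]$, either of the missing set of one vertex or of the missing sets of two separated vertices. A \emph{test} is a sum of terms in which no vertex is involved in more than four terms. We write $\Phi(c')$ for the value of a test $\Phi$ on the missing sets of a colouring $c'$. The \emph{mean} of $\Phi$ is $\mu(\Phi)=\E\,\Phi(\pi\circ c)$, where $\pi$ is uniformly random among the permutations of $[k]$ which map each block to itself.

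\begin{lemma}\label{lem:mix}
Suppose we have a family of tests, such that each test involves at most $\Delta^\ell$ vertices and each vertex is involved in at most $\Delta^\ell$ tests. Then there is a $k$-colouring $c'$ such that $c'(e)$ and $c(e)$ lie in the same block for each edge $e$ and, for each test $\Phi$ in the family,
\[
\sqrt{\Phi(c')}\le\sqrt{\mu(\Phi)}+\sqrt L.
\]
\end{lemma}

\begin{proof}
We first approximate $\pi$ by shuffles. Recall that, if a random permutation is within total variation distance $1/4$ of uniform, then the composition of $t$ independent copies of it is within $2^{-t}$. Thus, by Theorem~\ref{thm:morris}, a block of even size can be permuted within distance $1/100$ of uniform by $O(\ell^4)$ shuffles. In a block of odd size $n\ge\ell$, pick distinct colours $\alpha,\beta$, and permute in this way first all the colours but $\alpha$, and then all the colours but $\beta$. If both steps were exactly uniform, then the result would be uniform among the permutations not mapping $\alpha$ to $\beta$. It is therefore within $1/n+1/50\le1/4$ of uniform.

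Repeat this $\lceil2\ell^3\rceil$ times, in all the blocks in parallel. We get independent shuffles $\rho_1,\dots,\rho_T$ of $[k]$, with $T\le\ell^8$ and each of their pairs inside a block, such that $\rho_T\cdots\rho_1$ is within distance $ke^{-\ell^3}$ of $\pi$. As each test $\Phi$ has at most $4e^{\ell^2}$ terms,
\begin{equation}\label{eq:approx}
\E\,\Phi(\rho_T\cdots\rho_1\circ c)\le\mu(\Phi)+1.
\end{equation}
For each test $\Phi$, let $\lambda=1$ if $\mu(\Phi)\le L$, and let $\lambda=\sqrt{L/\mu(\Phi)}$ otherwise. For $0\le i\le T$ and any $k$-colouring $\tilde c$, let
\[
\Psi_i(\tilde c)=\prod_{\varphi}\Big(\E\exp\big(\lambda\,\varphi(\rho_T\cdots\rho_{i+1}\circ\tilde c)\big)\Big)^{1/8},
\]
where the product is over the terms $\varphi$ of $\Phi$. We will find $k$-colourings $c=c_0,c_1,\dots,c_T$, with each edge keeping its colour in the same block, such that, for every test and each $i\in[T]$,
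\begin{equation}\label{eq:potential}
\Psi_i(c_i)\le\Delta^{3\ell}\,\Psi_{i-1}(c_{i-1}).
\end{equation}

Suppose we have $c_{i-1}$. The number of colours that a vertex misses in each block has not changed, so separated vertices are still separated. For each pair $\{\alpha,\beta\}$ of the shuffle $\rho_i$, the edges with colour $\alpha$ or $\beta$ form vertex-disjoint paths and cycles. Toss an independent fair coin for each of these paths, and exchange $\alpha$ and $\beta$ along the path if its coin shows heads. This gives a random $k$-colouring $c_i$.

A vertex is an end of one of the paths for $\{\alpha,\beta\}$ if and only if it misses exactly one of $\alpha$ and $\beta$. Hence its missing set has the same distribution in $c_i$ as in $\rho_i\circ c_{i-1}$. The same is true of the joint distribution of the missing sets of two separated vertices, since no pair $\{\alpha,\beta\}$ affects both. Each coin affects the missing sets of two vertices, and so at most eight factors of $\Psi_i(c_i)$. By Lemma~\ref{lem:finner}, then, $\E\,\Psi_i(c_i)\le\Psi_{i-1}(c_{i-1})$. By Markov's inequality, \eqref{eq:potential} fails for a given test with probability at most $\Delta^{-3\ell}$. This event is determined by at most $k\Delta^\ell$ coins, and each coin is relevant to at most $2\Delta^\ell$ tests. By Lemma~\ref{lem:lll}, some outcome $c_i$ satisfies \eqref{eq:potential} for every test.

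Let $c'=c_T$. We have $e^{\lambda x}\le1+(\lambda+\lambda^2)x$ for $x\in[0,1]$, so \eqref{eq:approx} and \eqref{eq:potential} give
\[
\exp\big(\lambda\Phi(c')/8\big)=\Psi_T(c')\le e^{3\ell^{10}}\Psi_0(c)\le\exp\big(3\ell^{10}+(\lambda+\lambda^2)(\mu(\Phi)+1)/8\big).
\]
Thus $\Phi(c')\le(1+\lambda)\mu(\Phi)+L/\lambda\le(\sqrt{\mu(\Phi)}+\sqrt L)^2$, by the choice of $\lambda$.
\end{proof}

\subsection{An auxiliary multigraph}\label{sec:aux}

From now on, $G$ is a graph with maximum degree $\Delta$ and no isolated edge. For each $v\in V(G)$, let $j(v)=k-d_G(v)$. Call $v$ \emph{high} if $j(v)<L^2$, and \emph{low} otherwise. Call $v$ \emph{full} if $j(v)=1$, that is, if $d_G(v)=\Delta$.

Let $M_0$ be a maximal matching among the edges which join two low vertices of equal degree. We form a multigraph $F$ from $G-M_0$ by doing the following for each $ab\in M_0$, where $d=d_G(a)\ge2$ and $j=j(a)$.
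\begin{enumerate}[label=\alph*),itemsep=0pt]
\item If $d\le0.45k$, identify $a$ and $b$.\label{op:a}
\item If $d>0.45k$, add $\lceil j/10\rceil$ edges between $a$ and $b$, and add a new vertex joined to each of $a$ and $b$ by $\lceil j/2\rceil$ edges.\label{op:b}
\end{enumerate}
The first operation is taken from Hatami~\cite{Hatami}. Write $\hat v$ for the vertex of $F$ corresponding to a low vertex $v$ of $G$. The high vertices of $F$ are, by definition, those of $G$. They have the same degrees in $F$ as in $G$, they induce the same graph, and each of them sends at most two edges to any other vertex.

\begin{lemma}\label{lem:aux}
The multigraph $F$ has a $k$-colouring, and the following hold.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item For each low vertex $v$, we have $j(v)/10\le k-d_F(\hat v)\le j(v)$.\label{A1}
\item Take any $(k+1)$-colouring of $F$ and any $ab\in M_0$, and let $C_a$ and $C_b$ be the sets of colours on the edges of $G-M_0$ at $a$ and at $b$. Then $C_a\ne C_b$ and $|[k+1]\setminus(C_a\cup C_b)|\ge j(a)/10$.\label{A2}
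\end{enumerate}
\end{lemma}

\begin{proof}
Property \ref{A1} is clear for vertices not covered by $M_0$, so let $ab\in M_0$. In case~\ref{op:a}, we have $k-d_F(\hat a)=k-2(d-1)$, which lies between $k/10$ and $j$. The sets $C_a$ and $C_b$ are disjoint and have size $d-1\ge1$, so \ref{A2} holds. In case~\ref{op:b}, we have $k-d_F(\hat a)=0.4j+O(1)$, and the colours of the edges between $a$ and $b$ lie outside $C_a\cup C_b$. The edges added for $ab$ pairwise meet, so they have at least $1.1j$ different colours. If $C_a=C_b$, then all these colours lie in $[k+1]\setminus C_a$. This is impossible, as this set has size $j+2$.

To colour $F$, list first the identified vertices, then the new vertices, then the vertices $a,b$ from case~\ref{op:b}, and then the rest. If $u$ is a later neighbour of $v$, then $d_F(v)+\mult(u,v)$ is at most $0.9k+4$, $3\lceil0.55k/2\rceil$, $k-0.3j(v)+O(1)$ or $\Delta+1$, according to which of the four groups contains $v$. Thus Lemma~\ref{lem:vizing} applies.
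\end{proof}

\subsection{A well-mixed colouring and a fractional matching}\label{sec:frac}

Given a $k$-colouring $c$ of $F$, a high vertex $v$ and a colour $\alpha\in[k+1]\setminus X(v)$, define the \emph{signature}
\[
\sig(v,\alpha)=\begin{cases}\omega(v)+\alpha&\text{if $v$ is full,}\\ X(v)\cup\{\alpha\}&\text{otherwise.}\end{cases}
\]
Thus a signature is either an integer or a set of at most $L^2$ colours. Let $\sig(v)=\sig(v,k+1)$ and, for each edge $e$ at $v$, let $\sig(v,e)=\sig(v,c(e))$. Different edges at $v$ give it different signatures.

For $H\subset E(F)$, let $H(v)$ be the set of edges of $H$ at a vertex $v$. For a high vertex $u$ and a signature $\sigma$, let $H(u,\sigma)$ be the set of edges $e\in H$ which contain a high neighbour $a$ of $u$ with $\sig(a,e)=\sigma$.

\begin{lemma}\label{lem:frac}
There are a $k$-colouring $c$ of $F$, a set $H\subset E(F)$ and a function $w:H\to[0,1]$ such that the following hold, for all vertices $v\ne v'$ of $F$, all high vertices $u,u'$ and all signatures $\sigma\ne\sigma'$.
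\begin{enumerate}[label=\textup{\textbf{B\arabic*}}]
\item If $e\in H$ joins high vertices $a$ and $b$, then $\sig(a,e)\ne\sig(b,e)$.\label{B1}
\item We have $w(H(v))\le1$ and $w(H(u))\ge1-\delta$.\label{B2}
\item We have $w(H(u,\sigma))\le0.9$.\label{B3}
\item Each of $H(v)\cap H(v')$, $H(v)\cap H(u,\sigma)$ and $H(u,\sigma)\cap H(u',\sigma')$ has weight at most $\delta$.\label{B4}
\item At most $\Lambda$ high neighbours $a$ of $v$ have $\sig(a)=\sigma$.\label{B5}
\item If $a$ is a low vertex of $G$ and $C\subset[k+1]$ has size $d_G(a)-1$, then at most $j(a)/100$ vertices $x\in N_G(a)$ have $d_G(x)=d_G(a)$ and $|X(\hat x)\cap C|\le1$.\label{B6}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=L^{225}$, $D=2B^2$ and $K=D^3$, and note that $L^4B/D=o(\delta)$. Greedily choose a Sidon set $P^-\subset[K]$ of size $D/2$, so that any sum of two of its elements determines these elements up to order. Let $P^+=P^-+(k-K)$ and $P=P^-\cup P^+$. Each integer is the sum of at most four ordered pairs from $P$.

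Let $m=\lfloor k/B\rfloor>K$. Each residue class modulo $m$ contains $B$ or $B+1$ elements of $[k]$, at most two of which lie in $P$. Let $\mathcal B$ be the partition of $[k]$ whose blocks are the singletons from $P$ and the residue classes with $P$ removed. We will apply Lemma~\ref{lem:mix} twice, first with the single block $[k]$ and then with $\mathcal B$. Each time, every test involves $O(\Delta^2)$ vertices and every vertex is involved in $\Delta^{O(\sqrt\ell)}$ tests.

\smallskip
\noindent\emph{The first application.}
Start with any $k$-colouring of $F$, using Lemma~\ref{lem:aux}. Let $\mathcal T$ consist of the following tests, whose terms each involve one vertex. The means stated are for the single block $[k]$, and the last two use \ref{A1}.
\begin{enumerate}[label=\textbf{T\arabic*}]
\item For each $v\in V(F)$ and $\alpha\in[k]$, the number of high neighbours of $v$ which miss $\alpha$. The mean is at most $L^2$.\label{T1}
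\item For each high $u$, each $\sigma\in[2k]$ and each sign, the number of full neighbours $a$ of $u$ with $\sigma-\omega(a)\in P^\pm$. The mean is at most $D/2$.\label{T2}
\item For each low $a$ with $j(a)\le k/10^5$ and each $A\subset[k]$ of size 2, the number of $x\in N_G(a)$ with $d_G(x)=d_G(a)$ and $A\subset X(\hat x)$. The mean is at most $k(j(a)/k)^2\le j(a)/10^5$.\label{T3}
\item For each low $a$ with $j(a)>k/10^5$ and each $A\subset[k]$ of size $\lceil\sqrt\ell\rceil$, the number of $x\in N_G(a)$ with $d_G(x)=d_G(a)$ and $|X(\hat x)\cap A|\le1$. The mean is at most $k|A|(1-10^{-6})^{|A|-1}=o(k)$.\label{T4}
\end{enumerate}
For each $\Phi\in\mathcal T$, let $\bar\Phi$ be the test obtained by averaging each term of $\Phi$ over the permutations which preserve every block of $\mathcal B$. It has the same mean as $\Phi$. Apply Lemma~\ref{lem:mix} to these averaged tests and to the tests \ref{T1}, and call the resulting colouring $c_1$. In $c_1$, each test \ref{T1} has value at most $2L^2$.

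From now on, separation refers to $c_1$ and $\mathcal B$. Let $H$ be the set of edges which have their colour in $P$ and contain a high vertex, except those joining two high vertices which are not separated. A high vertex misses fewer than $L^2$ colours, and is separated from all but at most $L^2\cdot(B+1)\cdot2L^2$ of its high neighbours. So, if $n_\pm(v)$ is the number of edges in $H(v)$ with colour in $P^\pm$, then
\begin{equation}\label{eq:Hdeg}
n_\pm(v)\le D/2\ \text{ for all $v$},\qquad\text{and}\qquad n_\pm(v)=D/2-O(L^4B)\ \text{ for high $v$}.
\end{equation}

\smallskip
\noindent\emph{The second application.}
Call a vertex $v$ \emph{mobile} if it is full and $\omega(v)\notin P$. Recolouring within the blocks of $\mathcal B$ changes neither the colours on $H$ nor the set of mobile vertices. Under a random permutation of the blocks' elements, the missing colour of a mobile vertex is uniform on a block of size at least $B-2$. Treating the colours on $H$ as constants, consider the following further tests, with their means for $c_1$ and $\mathcal B$.
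\begin{enumerate}[label=\textbf{T\arabic*},start=5]
\item For each $v\in V(F)$ and each sign, take the edges $vx\in H$ with colour in $P^\pm$ and $x$ mobile. One test counts those with $\omega(x)\le k/2$, and another counts those with $\omega(x)>k/2$. Both means are within $O(D/B)=O(B)$ of half the number of these edges.\label{T5}
\item For each $v\in V(F)$ and $\sigma\in[2k]$, the number of edges $e=vx\in H$ with $x$ mobile and $\sig(x,e)=\sigma$. The mean is at most $D/(B-2)=O(B)$.\label{T6}
\item For each high $u$ and distinct $\sigma,\sigma'\in[2k]$, the number of edges $e=ab\in H$ with $a$ and $b$ mobile, $a\in N_F(u)$, $\sig(a,e)=\sigma$ and $\sig(b,e)=\sigma'$. The mean is $O(L^2B)$.\label{T7}
\end{enumerate}
To justify \ref{T7}, note that $a$ and $b$ are separated by the choice of $H$. We only need a term for the ordered pair $(a,b)$ if, in $c_1$, we have $\omega(a)+c_1(e)\equiv\sigma$ and $\omega(b)+c_1(e)\equiv\sigma'$ modulo $m$. As a residue class contains at most two elements of $P$, each vertex is in at most four of these terms. By \ref{T1} for $c_1$, there are at most $D(B+1)\cdot2L^2$ terms, and each has mean at most $(B-2)^{-2}$.

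Apply Lemma~\ref{lem:mix} to $c_1$, $\mathcal B$ and the tests \ref{T1}--\ref{T7}, and let $c$ be the resulting colouring. In this application the mean of $\Phi\in\mathcal T$ is $\bar\Phi(c_1)$. Hence $\sqrt{\Phi(c)}\le\sqrt\mu+2\sqrt L$, where $\mu$ is the mean of $\Phi$ in the first application. In particular, in $c$ the tests \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} have values at most $2L^2$, $(1+o(1))D/2$, $3j(a)/10^5$ and $o(k)$, respectively. The tests \ref{T6} and \ref{T7} have values $O(L^2B)$. The two tests in each instance of \ref{T5} have a fixed sum, so each is within $O(B\sqrt L)$ of half of this sum.

\smallskip
\noindent\emph{The weights.}
For each $e\in H$ and $a\in e$, let $g(a,e)=1$ if $a$ is not mobile. If $a$ is mobile, let $g(a,e)=2$ if $\omega(a)$ and $c(e)$ are both at most $k/2$ or both greater than $k/2$, and let $g(a,e)=0$ otherwise. For $e=ab\in H$, let
\[
w(e)=\Big(1-\frac\delta2\Big)\frac{4+g(a,e)g(b,e)}{5D}\le\frac8{5D}.
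\]

We now check \ref{B1}--\ref{B6}. Property \ref{B1} holds because separated high vertices have disjoint non-empty missing sets. For \ref{B2}, note that $g(v,e)$ takes one value $g_+$ when $c(e)\in P^+$ and one value $g_-$ when $c(e)\in P^-$, where $g_++g_-=2$. By \ref{T5}, the sum of $g(x,e)$ over the edges $e=vx\in H$ with colour in $P^\pm$ is $n_\pm(v)+O(B\sqrt L)$. Hence
\[
w(H(v))=\Big(1-\frac\delta2\Big)\frac{(4+g_+)n_+(v)+(4+g_-)n_-(v)}{5D}+o(\delta),
\]
and \ref{B2} follows from \eqref{eq:Hdeg}.

If a high vertex $a$ has $\sig(a)=\sigma$, then it misses a colour in $\sigma$ when $\sigma$ is a set, and it misses $\sigma-k-1$ when $\sigma$ is an integer. Thus \ref{T1} gives \ref{B5}. Similarly, suppose that $a$ is high but not mobile, and $\sig(a,e)=\sigma$ for some $e\in H(a)$. Then $a$ misses a colour in $\sigma$ when $\sigma$ is a set, and it misses one of the at most four colours in $P\cap(\sigma-P)$ when $\sigma$ is an integer. By \ref{T1}, we get the following.
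\begin{itemize}
\item[$(*)$] For each $v\in V(F)$ and each $\sigma$, at most $2L^4$ edges $e\in H$ contain a non-mobile high neighbour $a$ of $v$ with $\sig(a,e)=\sigma$.
\end{itemize}

For \ref{B3}, the edges which lie in $H(u,\sigma)$ because of a non-mobile vertex have total weight $o(1)$, by $(*)$. Every other edge $e\in H(u,\sigma)$ contains a mobile neighbour $a$ of $u$ with $\omega(a)+c(e)=\sigma$. By \ref{T2}, there are at most $(1+o(1))D/2$ such edges with colour in each of $P^+$ and $P^-$. If $\sigma\le k-K$ or $\sigma>k+K$, then only one of $P^+$ and $P^-$ can occur, and each edge has weight at most $8/(5D)$. Otherwise, $\omega(a)$ and $c(e)$ lie on opposite sides of $k/2$, so $g(a,e)=0$ and $w(e)\le4/(5D)$. In both cases, $w(H(u,\sigma))\le4/5+o(1)$.

The first set in \ref{B4} has at most two edges. The second has at most one edge $e$ with $\sig(v,e)=\sigma$, and $O(L^2B)$ other edges by $(*)$ and \ref{T6}. The third has $O(L^2B)$ edges, by \ref{T7} and by $(*)$ applied to $(u,\sigma)$ and $(u',\sigma')$. Each set therefore has weight $o(\delta)$.

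Finally, let $a$ and $C$ be as in \ref{B6}, and let $j=j(a)$. Suppose that $j\le k/10^5$. The set $[k]\setminus C$ has at most $j+2$ elements. By \ref{A1}, at least $j/10-1$ of them lie in $X(\hat x)$, for each vertex $x$ counted in \ref{B6}. Counting pairs of colours and using \ref{T3}, the number of such vertices is at most
\[
\frac{(j+2)(j+1)}{(j/10-1)(j/10-2)}\cdot\frac{3j}{10^5}\le\frac j{100}.
\]
Suppose instead that $j>k/10^5$. There is nothing to prove if $d_G(a)\le j/100$. Otherwise $C\cap[k]$ has a subset $A$ of size $\lceil\sqrt\ell\rceil$, and \ref{T4} shows that the number of such vertices is $o(k)\le j/100$.
\end{proof}

\subsection{Finding the matching}\label{sec:match}

Fix $c$, $H$ and $w$ from Lemma~\ref{lem:frac}. Given a matching $M\subset H$, the \emph{final signature} of a high vertex $v$ is $\sig(v,e)$ if $v\in e\in M$, and $\sig(v)$ if $M$ does not cover $v$.

\begin{lemma}\label{lem:match}
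There is a matching $M\subset H$ for which any two adjacent high vertices have different final signatures.
\end{lemma}

\begin{proof}
Let $\gamma=\Lambda^{-3}$, $\eta=\Lambda^{-4}$ and $\eps=\eta^3$, so that $\delta=\eta^{11}$.

A \emph{flag} is a pair $(a,e)$, where $e\in H$ and $a\in e$ is high, and its signature is $\sig(a,e)$. A \emph{resource} is a vertex of $F$ or a flag. For each $e\in H$, let $R(e)$ consist of the two vertices of $e$ and the at most two flags of $e$. For a flag $r=(a,e)$, let $H(r)=H(a,\sig(a,e))$, so that $H(r)$ is now defined for every resource $r$. Say that distinct edges $e,f\in H$ \emph{clash} if $f\in H(r)$ for some $r\in R(e)$. This relation is symmetric: it means that $e$ and $f$ share a vertex, or have flags with the same signature at adjacent vertices.

If $e\in H(r)$, then define $r_e\in R(e)$ as follows. If $r$ is a vertex, then $r_e=r$. If $r$ is a flag, then $r_e$ is the flag of $e$ with the same signature as $r$, which is unique by \ref{B1}. We have the following.
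\begin{enumerate}[label=\textbf{C\arabic*}]
\item If $r,r'\in R(e)$ are distinct, then $w(H(r)\cap H(r'))\le\delta$. In particular, $w(e)\le\delta$.\label{C1}
\item For each resource $r$ and each $f\in H$, the edges $e\in H(r)$ such that $f\in H(r')$ for some $r'\in R(e)\setminus\{r_e\}$ have total weight at most $4\delta$.\label{C2}
\end{enumerate}
Here \ref{C1} follows from \ref{B1} and \ref{B4}. For \ref{C2}, note that such an edge $e$ lies in $H(r)\cap H(r'')$, where $r''=(r')_f\in R(f)$. As $r'\ne r_e$, the resources $r$ and $r''$ are neither the same vertex nor two flags with the same signature, so \ref{B4} applies.

For each resource $r$ and vertex $x$, let $\nu_r(x)=w(H(r)\cap H(x))$ if $x\ne r$, and let $\nu_r(x)=0$ if $x=r$. By \ref{B2}--\ref{B4}, we have $\nu_r(x)\le\delta$ and $\nu_r(V(F))\le2$.

In the proofs of the next two claims, each random experiment has $O(\Delta)$ bad events associated with each vertex, and these are determined by the choices made within a bounded distance of that vertex in $F$. By Lemma~\ref{lem:lll}, we can avoid them all if each has probability $O(e^{-\ell^2})$.

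\smallskip
\noindent\emph{The reserve.}
Let $Z\subset V(F)$ contain each vertex independently with probability $\gamma$. Form $Z'$ from $Z$ by removing each high vertex $x$ which has a high neighbour $u\in Z$ with $\sig(u)=\sig(x)$. Call $e\in H$ \emph{spoilt} if it has a flag $(a,e)$ such that $a$ has a high neighbour $u\in Z\setminus e$ with $\sig(u)=\sig(a,e)$. This event is independent of which vertices of $e$ lie in $Z$. Let $\kappa(e)$ be the probability that $e$ is not spoilt, so that $\kappa(e)\ge1-2\gamma\Lambda$ by \ref{B5}. Let
\[
w'(e)=\frac{(1-2\eta)\,w(e)}{(1-\gamma)\,\kappa(e)}
\]
if $e$ is not spoilt and has no vertex in $Z$, and let $w'(e)=0$ otherwise. Note that $w'\le(1+o(1))w$. For each high vertex $v$, let $Q(v)$ be the set of unspoilt edges $vx\in H$ with $x\in Z'$.

\begin{claim}\label{clm:reserve}
There is an outcome for $Z$ with the following properties.
\begin{enumerate}[label=\textbf{D\arabic*}]
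\item We have $w'(H(v))\le1-\eta$ for each vertex $v$, and $w'(H(v))\ge1-3\eta$ for each high $v\notin Z$.\label{D1}
\item For each high vertex $v$, we have $w(Q(v))\ge\gamma/2$.\label{D2}
\item For each resource $r$, we have $\nu_r(Z\setminus Z')\le\eta$.\label{D3}
\end{enumerate}
\end{claim}

\begin{claimproof}
For \ref{D1} we may condition on $v\notin Z$, and then $\E\,w'(H(v))=(1-2\eta)w(H(v))$. By \ref{B2} and \ref{B5}, we have $\E\,w(Q(v))\ge(1-\delta)\gamma(1-3\gamma\Lambda)$ and $\E\,\nu_r(Z\setminus Z')\le2\gamma^2\Lambda=2\eta/\Lambda$.

Changing whether a vertex $u$ lies in $Z$ changes $Z'$ by at most $\Lambda+1$ vertices. It can affect whether $e$ is spoilt only if $u$ is high and $e\in H(u,\sig(u))$. By \ref{B4}, it therefore changes each of the three quantities by $O(\Lambda\delta)$. Each quantity is a sum of indicators with total coefficient at most 2, and each indicator depends on at most $3\Lambda+1$ vertices. Thus Lemma~\ref{lem:conc} applies with $\theta=O(\Lambda\delta)$ and $\sum_ip_i\theta_i=O(\gamma\Lambda)$. A deviation of $\eta/2$ from the expectation has probability at most $2\exp(-\Omega(\eta^2/(\Lambda\delta)))\le e^{-\ell^2}$, as required.
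\end{claimproof}

\noindent\emph{The nibble.}
Fix such a set $Z$, and let $I=(1-\eta)/\eps$. We build a set $M_1\subset H$ in rounds $i=0,\dots,I-1$. At the start, $M_1$ is empty and all resources are \emph{alive}. Let $y_i(r)=1-i\eps$ if $r$ is a vertex, and $y_i(r)=1-0.95i\eps$ if $r$ is a flag. For $i<I$, let $q_i(r)=1-y_{i+1}(r)/y_i(r)$, so that $q_i(r)\le\eps/\eta$. For a set $R$ of resources, let
\[
W_i(R)=\prod_{r\in R}y_i(r)^{-1}
\]
if all of $R$ is alive after $i$ rounds, and let $W_i(R)=0$ otherwise. If $R\subset R(e)$ and $i\le I$, then $W_i(R)\le400\eta^{-2}$. For each resource $r$ and high vertex $v$, we track the sums
\begin{gather*}
S_i(r)=\sum_{e\in H(r)}w'(e)\,W_i(R(e)\setminus\{r_e\}),\qquad
S'_i(v)=\sum_{e\in Q(v)}w(e)\,W_i(R(e)\setminus V(F)),\\
S''_i(r)=\sum_{x\in V(F)}\nu_r(x)\,W_i(\{x\}).
\end{gather*}
We will keep each sum within $i\eps\eta\le\eta$ of its initial value. By \ref{D1} and \ref{B3}, we then have $S_i(r)\le1$ for vertices and $S_i(r)\le0.95$ for flags, while $S_i(v)\ge1-4\eta$ for high $v\notin Z$.

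In round $i$, \emph{pick} each $e\in H$ independently with probability $p_e=\eps w'(e)W_i(R(e))$. For each resource $r$,
\begin{equation}\label{eq:hazard}
\sum_{e\in H(r)}p_e\le\frac{\eps S_i(r)}{y_i(r)}\le q_i(r)\le\frac\eps\eta,
\end{equation}
and the first inequality is an equality if $r$ is a living vertex. Toss also an independent biased coin for each living resource $r$, and let $r$ \emph{die} if an edge of $H(r)$ is picked or its coin shows heads. By \eqref{eq:hazard}, we can choose the bias so that $r$ dies with probability exactly $q_i(r)$. Finally, add to $M_1$ each picked edge which clashes with no other edge picked in this round. An edge can only be picked while all its resources are alive, so no two edges of $M_1$ ever clash.

\begin{claim}\label{clm:nibble}
Round $i$ has an outcome with the following properties.
\begin{enumerate}[label=\textbf{E\arabic*}]
\item Each tracked sum changes by at most $\eps\eta$.\label{E1}
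\item Let $U_i$ be the set of high vertices outside $Z$ which die in this round without being covered by $M_1$. For each resource $r$, we have $\nu_r(U_i)=O(\eps\eta/(1-i\eps))$.\label{E2}
\end{enumerate}
\end{claim}

\begin{claimproof}
Let $R\subset R(e)$ be a set of living resources. By \ref{C1}, the edges $f$ which lie in at least two of the sets $H(r)$, $r\in R$, have $\sum_fp_f=O(\eps\delta\eta^{-2})$. Hence all of $R$ survives the round with probability $(1+O(\eps\delta\eta^{-2}))\prod_{r\in R}(1-q_i(r))$. The expected change in each tracked sum is therefore $O(\eps\delta\eta^{-2})=o(\eps\eta)$.

By \ref{C1}, \ref{C2} and \ref{B4}, changing one pick or one coin changes the new value of a tracked sum by $O(\delta\eta^{-2})$. By \eqref{eq:hazard}, the picks and coins on which any one summand depends have total probability $O(\eps/\eta)$. As the sum is currently at most 3, Lemma~\ref{lem:conc} applies with $\theta=O(\delta\eta^{-2})$ and with the sum in its exponent being $O(\eps/\eta)$. A deviation of $\eps\eta/2$ from the expectation has probability at most
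\[
2\exp(-\Omega(\eps^2\eta^4/\delta))=2\exp(-\Omega(1/\eta))\le e^{-\ell^2}.
\]
This deals with \ref{E1}.

If $v\in U_i$, then either the coin of $v$ shows heads, or $v$ lies on a picked edge which clashes with another picked edge. Let $q=\eps/(1-i\eps)\le\eta^2$, and let $v\notin Z$ be high and alive. As $\sum_{e\in H(v)}p_e\ge(1-4\eta)q$, the probability that no edge at $v$ is picked is at most $1-(1-4\eta)q+q^2$. Thus the coin of $v$ shows heads with probability at most $10\eta q$. By Lemma~\ref{lem:conc}, with probability at least $1-e^{-\ell^2}$, the vertices of the first kind have $\nu_r$-weight at most $21\eta q$.

The vertices of the second kind have $\nu_r$-weight at most
\[
Y=\sum_{(e,f)}\nu_r(e)\,\xi_e\xi_f.
\]
Here the sum is over ordered pairs of clashing edges, $\xi_e$ indicates that $e$ is picked, and $\nu_r(e)\le2\delta$ is the weight of the two vertices of $e$. By \eqref{eq:hazard}, the edges clashing with a given edge have total probability at most $4\eps/\eta$, and so $\E Y\le2\cdot(\eps/\eta)\cdot(4\eps/\eta)=8\eps\eta$. Let $h=\lceil\ell^2\rceil$. Conditioning on any at most $2h$ given edges being picked raises the expectation of $Y$ by $O(h^2\delta)\le\eps\eta$. Expanding $Y^h$ one factor at a time, we get $\E Y^h\le(9\eps\eta)^h$. By Markov's inequality, $\P(Y>30\eps\eta)\le e^{-h}$. As $\eps\le q$, this deals with \ref{E2}.
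\end{claimproof}

\noindent\emph{Completing the matching.}
Carry out all the rounds using Claim~\ref{clm:nibble}. The edges of $M_1$ are unspoilt and avoid $Z$. Let $U$ be the set of high vertices which are neither in $Z'$ nor covered by $M_1$. Each vertex of $U$ lies in $Z\setminus Z'$, lies in some $U_i$, or is still alive. The living vertices have $\nu_r$-weight $\eta S''_I(r)\le3\eta$. Hence, by \ref{D3} and \ref{E2}, for each resource $r$,
\begin{equation}\label{eq:leftover}
\nu_r(U)=O(\eta\log(1/\eta))=o(\gamma).
\end{equation}
For each $v\in U$, let $Q'(v)$ be the set of edges in $Q(v)$ whose flags are all alive. These sets are disjoint, as $U\cap Z'=\emptyset$. By \ref{D2} and \ref{E1}, we have $w(Q'(v))\ge S'_I(v)/400\ge\gamma/1000$. Let each $v\in U$ independently choose one edge $e\in Q'(v)$, with probability $w(e)/w(Q'(v))$.

If $e\in Q'(v)$ clashes with $f\in Q'(v')$, where $v'\ne v$, then $v\notin f$, so $f\in H(r)\cap H(v')$ for some $r\in R(e)\setminus\{v\}$. No such resource $r$ is a vertex of $U$. So, for a given $e$, these edges $f$ have total probability at most $(1000/\gamma)\sum_{r\in R(e)}\nu_r(U)=o(1)$, by \eqref{eq:leftover}. For each such clashing pair $e,f$, take the event that both are chosen. The events which depend on the choice made by any one vertex have total probability $o(1)$. By Lemma~\ref{lem:lll}, there is a choice in which no two chosen edges clash. Let $M_2$ be the set of chosen edges, and let $M=M_1\cup M_2$.

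An edge of $M_2$ clashes with no edge of $M_1$, because its vertices are not covered by $M_1$ and its flags are alive. Thus $M$ is a matching of unspoilt edges, no two of which clash, and it covers every high vertex outside $Z'$. Let $a$ and $b$ be adjacent high vertices. If both are covered by $M$, then their final signatures differ by \ref{B1} or by the absence of clashes. If just one is covered, then they differ because its edge is unspoilt. If neither is covered, then they differ by the definition of $Z'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

It remains to put the spare colour on $M$ and to colour $M_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M_0$ and $F$ from Section~\ref{sec:aux}, the colouring $c$ from Lemma~\ref{lem:frac}, and the matching $M$ from Lemma~\ref{lem:match}. Recolour $M$ with the colour $k+1=\Delta+2$. This gives a $(k+1)$-colouring of $F$, and hence of $G-M_0$.

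No edge of $M_0$ contains a high vertex, so all the edges at each high vertex $v$ are now coloured. The set of colours in $[k+1]$ which $v$ does not see is $X_c(v)\cup\{\alpha\}$, where $\alpha=c(e)$ if $v\in e\in M$ and $\alpha=k+1$ otherwise. This set determines the final signature of $v$, so adjacent high vertices see different sets of colours. If $v$ is full, then its weighted degree is $1+2+\dots+(k+1)$ minus its final signature. This proves ii).

Now colour the edges $ab\in M_0$ one at a time. Let $C_a$ and $C_b$ be as in \ref{A2}, and let $j=j(a)=j(b)$. At least $j/10$ colours in $[k+1]$ lie outside $C_a\cup C_b$. Forbid such a colour $\alpha$ if $C_a\cup\{\alpha\}$ is the set of colours seen by some $x\in N_G(a)$ whose edges are all already coloured. Any such $x$ has $d_G(x)=d_G(a)$. It also has $|X_c(\hat x)\cap C_a|\le1$, since a colour in $X_c(\hat x)$ can appear at $x$ only on an edge of $M_0$. By \ref{B6}, at most $j/100$ colours are forbidden. Forbid at most $j/100$ more colours in the same way for $b$, and give $ab$ a colour outside $C_a\cup C_b$ which is not forbidden.

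This completes a proper colouring of $G$ with $\Delta+2$ colours. Vertices of different degrees see different sets of colours, so for i) it remains to consider adjacent low vertices $x,y$ of equal degree. If $xy\in M_0$, then they see different sets because $C_x\ne C_y$, by \ref{A2}. Otherwise, by maximality, some edge of $M_0$ meets $\{x,y\}$. When the last such edge was coloured, any colour making the two sets equal was forbidden. Thus i) holds as well.
\end{proof}

\end{document}
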